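# A short proof of the corrected optimality theorem for joint sequential change detection and identification

Claude

*Autonomous unpublished manuscript*

## Abstract

The main theorem of Tartakovsky [1, Theorem 3] says that a mixture rule for detecting a change and identifying the affected data stream asymptotically minimizes the moments of the delay. **As printed, the theorem is false**, already for two i.i.d. Gaussian streams, so its literal statement cannot be proved.

We give a short, self-contained proof of its entire conclusion under two further conditions, and we show that both conditions are necessary. The proof therefore covers every model in which the printed theorem is true. We also find the correct delay constant for regular models in which the printed constant is wrong.

## 1. The printed theorem

**Model.** There are $N\ge2$ independent streams, each with arbitrary dependence in time. Under $P_\infty$, stream $j$ has conditional densities $g_j$. Under $P_{k,j,\vartheta}$, where $\vartheta\in\Theta_j$, it has conditional densities $f_{j,\vartheta}$ from time $k+1$ on, and the other streams keep their $P_\infty$-law. For the data up to time $n$, the density of $P_{k,j,\vartheta}$ with respect to $P_\infty$ is
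$$L_{j,\vartheta}(k,n)=\prod_{t=k+1}^n\frac{f_{j,\vartheta}(X_t(j)\mid \mathbf X^{t-1}(j))}{g_j(X_t(j)\mid \mathbf X^{t-1}(j))}.$$

The change point $\nu$ has prior $\pi_k>0$, $k\ge0$. The atom at $-1$ allowed in [1] is treated there exactly like the atom at $0$, so we merge the two. Each $\Theta_j$ carries a probability measure $W_j$ that charges every ball. Put
$$\Lambda_{j,\vartheta}(n)=\sum_{k<n}\pi_kL_{j,\vartheta}(k,n),\qquad \Lambda_j(n)=\int\Lambda_{j,\vartheta}(n)\,W_j(d\vartheta),$$
$$D_j(n)=\sum_{k<n}\pi_k\sup_{\vartheta\in\Theta_j}L_{j,\vartheta}(k,n),\qquad D_0(n)=\Lambda_{0,\vartheta}(n)=\sum_{k\ge n}\pi_k .$$
In $\Lambda_{0,\vartheta}$ the index $\vartheta$ is a dummy. As in [1], suprema and infima over parameters are taken to be measurable.

**Rules and errors.** A rule $\delta=(T,d)$ is a stopping time $T\ge1$ and a decision $d\in\{1,\dots,N\}$ made at time $T$. Events involving $d$ always include $T<\infty$. Define
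$$\mathrm{PFA}_i=\sum_k\pi_kP_\infty(T\le k,\,d=i),\qquad s=1-\sum_i\mathrm{PFA}_i,$$
$$\mathrm{PMI}_{ji}=\frac1s\sup_{\vartheta\in\Theta_j}\sum_k\pi_kP_{k,j,\vartheta}(T>k,\,d=i)\qquad(j\ne i).$$
Thus $s$ is the probability that $T>\nu$, whichever stream is affected. Define $\mathrm{PMI}_j$ in the same way, with $d\neq j$ in place of $d=i$.

There are two classes of rules:

- $\mathbb C$ requires $\mathrm{PFA}_i\le\alpha_i$ and $\mathrm{PMI}_{ji}\le\beta_{ji}$.
- $\mathbb C^\star$ requires $\sum_i\mathrm{PFA}_i\le\alpha$ and $\mathrm{PMI}_j\le\bar\beta_j$. For this class we put $\alpha_i=\alpha$ and $\beta_{ji}=\bar\beta_j$, so that $\mathbb C^\star\subset\mathbb C$.

All error levels tend to zero, at arbitrary relative rates.

The rule $\delta_A$ stops, and decides $i$, at the first $n\ge1$ at which some $i$ satisfies
$$\Lambda_i(n)\ge A_{ij}D_j(n)\quad\text{for all }j\in\{0,\dots,N\}\setminus\{i\}.$$
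Call the thresholds *admissible* if $\delta_A$ belongs to the class considered, $\log A_{i0}\sim|\log\alpha_i|$, and $\log A_{ij}\sim|\log\beta_{ji}|$. The explicit choices in [1] are
$$\begin{aligned}
\mathbb C:&\quad A_{i0}=\frac1{\alpha_i}-1,\quad A_{ij}=\frac1{(1-\alpha_j)\beta_{ji}};\\
\mathbb C^\star:&\quad A_{i0}=\frac N\alpha-1,\quad A_{ij}=\frac{N-1}{(1-\alpha/N)\bar\beta_j}.
\end{aligned}\tag{1}$$

**Risks.** Fix the affected stream $i$ and its parameter $\theta$. Our results apply to each such pair. Unless stated otherwise, $j$ ranges over $\{0,\dots,N\}\setminus\{i\}$. Write $L=L_{i,\theta}$ and $P_k=P_{k,i,\theta}$. Let $P$ be the joint law of $\nu$ and the data, so that $P_k=P(\,\cdot\mid\nu=k)$.

Let $\Delta=0$ if the rule stops with $d\ne i$, and $\Delta=(T-\nu)^+$ otherwise. Never stopping counts as infinite delay, since otherwise the rule that never stops would have zero risk. The integrated and pointwise risks of [1] are
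$$\mathcal R_Q^m(\delta)=\frac{E_Q\Delta^m}{Q(T>\nu)},\qquad Q\in\{P,P_0,P_1,\dots\}.$$

**Hypotheses (H).** Here $r\ge1$, $0\le\mu<\infty$, and the numbers $I=I_i(\theta)$ and $I_{ij}(\theta,\vartheta)$ are positive and finite, with $\inf_\vartheta I_{ij}(\theta,\vartheta)>0$.

- **(CP)** $n^{-1}\log D_0(n)\to-\mu$, and $\sum_k\pi_k|\log\pi_k|^r<\infty$. The second part is automatic if $\mu>0$.
- **(C1)** For all $k$, $j\ge1$ and $\vartheta\in\Theta_j$, as $t\to\infty$,
$$\max_{k<n\le k+t}\log L(k,n)\le(I+o_{P_k}(1))\,t,$$
$$\max_{k<n\le k+t}\log\frac{L(k,n)}{L_{j,\vartheta}(k,n)}\le(I_{ij}(\theta,\vartheta)+o_{P_k}(1))\,t.$$
- **(C2)** For every $\varepsilon>0$ there is a ball $\Gamma\subset\Theta_i$ about $\theta$ with $\sum_nn^{r-1}p_n<\infty$, where
$$p_n=\sup_kP_k\Big\{\inf_{\vartheta\in\Gamma}\log L_{i,\vartheta}(k,k+n)<(I-\varepsilon)n\Big\}.$$

Put $J_0=I+\mu$ and $b_0=|\log\alpha_i|$. For $j\ge1$ put $J_j=\inf_\vartheta I_{ij}(\theta,\vartheta)$ and $b_j=|\log\beta_{ji}|$. Let
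$$\Psi=\max_j\,b_j/J_j .$$
Theorem 3 of [1] asserts that (H) implies the following.

> **(O)** In each of the classes $\mathbb C$ and $\mathbb C^\star$, the thresholds (1) are admissible. For all admissible thresholds, all $Q$ and all $0<m\le r$,
> $$\inf_\delta\mathcal R_Q^m(\delta)\sim\mathcal R_Q^m(\delta_A)\sim\Psi^m .$$

## 2. Previous work and the new result

Dayanik, Powell and Yamazaki [2] proved asymptotic optimality for i.i.d. data, simple hypotheses and a geometric prior. Dayanik and Yamazaki [3] treated hidden Markov models with comparable error levels, assuming convergence of the posterior log-likelihood ratios and uniform integrability. Tartakovsky [4] treated one general stream with a composite alternative. The later paper [5] concerns minimax and pointwise criteria under different error constraints. I know of no proof of (O) other than the argument in [1], and of no correction to it.

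That argument fails in the proof of its Lemma 1. The event that the rule has not stopped is bounded there by the event that *all* the statistics are below their thresholds. In fact it implies only that *at least one* is. The argument then keeps only $j=0$, so $D_j$ is never controlled for $j\ge1$.

The missing conditions are as follows. Let
$$\tau_a=\inf\{n\ge1:\Lambda_i(n)\ge e^aD_j(n)\text{ for all }j\}.$$

- **(R) Rate.** For every $\varepsilon>0$, as $t\to\infty$,
$$P_\infty\big\{\exists\,n\in[t,(1+\varepsilon)t]:\ D_j(n)\le e^{(I-J_j+\varepsilon)n}\text{ for all }j\big\}\to1 .$$
- **(U) Uniform integrability.** For some constant $K>0$, $\ \|(\tau_a-\nu-Ka)^+\|_{L^r(P)}=o(a)$ as $a\to\infty$.

The inequality for $j=0$ in (R) is automatic by (CP). Condition (U) can be checked through a condition on the unaffected streams alone.

- **(S)** For some $\gamma\in[0,I)$,
$$\sum_k\pi_k\sum_{n\ge1}n^{r-1}P_\infty\Big\{\max_jD_j(k+n)>e^{\gamma n}\Big\}<\infty .$$

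**Theorem 1.** *Assume (H).*

*(a) (O) holds if and only if (R) and (U) hold.*

*(b) (S) implies (U), and (S) holds whenever the sets $\Theta_j$ are finite.*

Section 3 is the whole optimality proof, and Section 4 proves necessity. Section 5 gives two repairs for models in which (O) fails. Section 6 shows that neither (R) nor (U) can be omitted, and verifies both for the worked example of [1].

**What is simpler.** The argument in [1] passes through two auxiliary theorems, a proposition, a lemma and an external moment inequality. It proves four separate lower bounds, for two kinds of error and for fixed and random change points, and it truncates the prior twice. Here one inequality, (6), gives all four lower bounds without truncation. One pathwise inequality, (8), gives all the moment upper bounds. The class $\mathbb C^\star$ follows by inclusion. No result from the cited papers is assumed.

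**Credit for ideas.** Identity (2) is Wald's likelihood ratio identity in the prior-weighted form used in [2, 3]. Lower bounds by change of measure are classical; see [6, 7]. Localizing the mixture and summing tail probabilities follows [4]. Conditions (R) and (U) are weak analogues of the assumptions in [3].

## 3. The optimality proof

We use two elementary facts throughout.

- A sequence of events has $P$-probability tending to $0$ if and only if it has $P_k$-probability tending to $0$ for every $k$. This follows from dominated convergence and $P_k\le P/\pi_k$.
- Statistics of the streams other than $i$ have the same joint law under $P_k$ as under $P_\infty$.

### Step 1. Error probabilities

Split according to the value of $T$ and change measure. For every rule and every stream $j$, including $j=i$, this gives
$$\begin{aligned}
\mathrm{PFA}_i&=E_\infty[D_0(T);\,d=i],\\
\sum_k\pi_kP_{k,j,\vartheta}(T>k,\,d=i)&=E_\infty[\Lambda_{j,\vartheta}(T);\,d=i].
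\end{aligned}\tag{2}$$
Take $j=i$ and integrate over $W_i$:
$$E_\infty[\Lambda_i(T);\,d=i]\le s\le1-\mathrm{PFA}_i.\tag{3}$$

For $\delta_A$ we have $\Lambda_i(T)\ge A_{ij}\Lambda_{j,\vartheta}(T)$ on $\{d=i\}$. So the left side of (3) is at least $A_{i0}\mathrm{PFA}_i$, and at least $A_{ij}\,s\,\mathrm{PMI}_{ji}$. Hence
$$\mathrm{PFA}_i(\delta_A)\le\frac1{1+A_{i0}},\qquad\mathrm{PMI}_{ji}(\delta_A)\le\frac1{A_{ij}}.\tag{4}$$
This holds for every $i$. Since $\mathrm{PMI}_j\le\sum_{i\ne j}\mathrm{PMI}_{ji}$, both choices in (1) are admissible.

### Step 2. Lower bound

For every $j$ and every $c>J_j$, there is $\vartheta$ such that, for each $k$,
$$P_k\big\{L(k,n)\le e^{ct}\Lambda_{j,\vartheta}(n)\text{ for all }k<n\le k+t\big\}\to1\quad(t\to\infty).\tag{5}$$
For $j=0$, this follows from (C1) and $D_0(n)\ge D_0(k+\lceil t\rceil)=e^{-\mu t+o(t)}$. For $j\ge1$, choose $\vartheta$ with $I_{ij}(\theta,\vartheta)<c$, and use (C1) and $\Lambda_{j,\vartheta}(n)\ge\pi_kL_{j,\vartheta}(k,n)$.

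Take any sequence of error levels tending to zero, and any rules in the corresponding classes $\mathbb C$. Fix $j$, $k$ and $\eta\in(0,1)$. Put $c=(1+\eta)J_j$ and $t=(1-\eta)b_j/J_j$, take $\vartheta$ from (5), and let
$$B=\{d=i,\ L(k,T)\le e^{ct}\Lambda_{j,\vartheta}(T)\}.$$
By (2),
$$P_k(B)=E_\infty[L(k,T);B]\le e^{ct}E_\infty[\Lambda_{j,\vartheta}(T);d=i]\le e^{ct-b_j}=e^{-\eta^2b_j}\to0.\tag{6}$$
Together with (5), this gives $P_k(d=i,\ k<T\le k+t)\to0$.

A false alarm or a wrong decision has $P$-probability at most $\sum_\ell\alpha_\ell+\sum_{\ell\ne i}\beta_{i\ell}\to0$. A union bound over $j$ therefore gives, for every $Q$,
$$Q\{\Delta>(1-\eta)\Psi\}\to1 .$$
The rules and $\eta$ were arbitrary, so $\inf_{\mathbb C}\mathcal R_Q^m\ge(1-o(1))\Psi^m$. The same bound holds over $\mathbb C^\star\subset\mathbb C$.

### Step 3. Upper bound under (R) and (U)

Given $\varepsilon>0$, take $\Gamma$ and $p_n$ from (C2), and put $w=W_i(\Gamma)>0$. Keeping only the $k$-th term of $\Lambda_i$ and only the parameters in $\Gamma$ gives
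$$P_k\big\{\Lambda_i(k+n)<w\pi_ke^{(I-\varepsilon)n}\big\}\le p_n.\tag{7}$$
By Borel–Cantelli, $P_k$-almost surely $\Lambda_i(n)\ge e^{(I-2\varepsilon)n}$ for all large $n$.

Consider $\delta_A$ with admissible thresholds. Let $3\varepsilon<\min_jJ_j$, and apply (R) with $t=\max_j(\log A_{ij})/(J_j-3\varepsilon)$. With $P_k$-probability tending to one, some $n\in[t,(1+\varepsilon)t]$ satisfies
$$\Lambda_i(n)\ge e^{(J_j-3\varepsilon)n}D_j(n)\ge A_{ij}D_j(n)\quad\text{for all }j,$$
and then $T\le(1+\varepsilon)t$. Since $\varepsilon$ is arbitrary, $T\le(1+o_Q(1))\Psi$ for every $Q$.

Now put $a=\max_j\log A_{ij}=O(\Psi)$. Since $T\le\tau_a$,
$$\Delta\le\min(T,Ka)+(\tau_a-\nu-Ka)^+.\tag{8}$$
Divide by $\Psi$. The first term becomes bounded and at most $1+o_Q(1)$, so its $L^r(Q)$-norm is at most $1+o(1)$. The norm of the second term tends to zero, by (U) and $P_k\le P/\pi_k$.

Thus $\|\Delta\|_{L^r(Q)}\le(1+o(1))\Psi$. Jensen's inequality and $Q(T>\nu)\to1$ give $\mathcal R_Q^m(\delta_A)\le(1+o(1))\Psi^m$ for all $m\le r$. With Steps 1 and 2, this proves (O).

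### Step 4. Proof of (b)

Use (7) with $\varepsilon=(I-\gamma)/2$. For $a>0$ put
$$K=1/\varepsilon,\qquad M_k=\lceil K(a+|\log(w\pi_k)|)\rceil\ge1 .$$
If $n\ge M_k$, then $w\pi_ke^{(I-\varepsilon)n}\ge e^ae^{\gamma n}$. Hence
$$P_k(\tau_a-k>n)\le q_{k,n}:=p_n+P_\infty\Big\{\max_jD_j(k+n)>e^{\gamma n}\Big\}.$$
Summing tails,
$$E_{P_k}\big[((\tau_a-k-M_k)^+)^r\big]\le\sum_{l\ge0}r(l+1)^{r-1}q_{k,M_k+l}\le r\sum_{n\ge1}n^{r-1}q_{k,n}.$$
The $\pi$-average of the right side is finite by (C2) and (S), and it does not depend on $a$. Also $0\le M_\nu-Ka\le1+K|\log(w\pi_\nu)|$, which is in $L^r(P)$ by (CP). So the norm in (U) is bounded.

Finally, if $\Theta_j$ is finite, then $E_\infty D_j(n)\le|\Theta_j|$. Markov's inequality gives (S) with $\gamma=I/2$. ∎

## 4. The two conditions are necessary

Assume (O). Take any thresholds tending to infinity, and set $\alpha_\ell=1/A_{\ell0}$ and $\beta_{j\ell}=1/A_{\ell j}$. By (4), the thresholds are admissible for $\mathbb C$.

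Let $Z=\Delta/\Psi$. Then $E_QZ^r\to1$ by (O), and $E_Q(1-Z^r)^+\to0$ by Step 2. Therefore
$$E_Q|Z-1|^r\le E_Q|Z^r-1|=E_QZ^r-1+2E_Q(1-Z^r)^+\to0.\tag{9}$$

**Necessity of (R).** Choose $A_{ij}=e^{J_ju}$, and let all other thresholds equal $e^u$. Then $\Psi=u$. By (9), $P_0(d=i)\to1$ and $T/u\to1$ in $P_0$-probability. For $\eta>0$, a change of measure and (3) give
$$P_0\{d=i,\ \Lambda_i(T)>e^{\eta u}L(0,T)\}\le e^{-\eta u}.$$
With (C1), this yields $\log\Lambda_i(T)\le(I+o_{P_0}(1))u$. The stopping inequalities now give, for all $j$,
$$\log D_j(T)\le\log\Lambda_i(T)-J_ju\le(I-J_j+o_{P_0}(1))\,T .$$
Take $u=(1+\varepsilon/2)t$ and $n=T$. The event in (R) then has $P_0$-probability tending to one. That event involves only unaffected streams, so it has the same probability under $P_\infty$.

**Necessity of (U).** Choose $A_{ij}=e^a$ for all $j$, and let all other thresholds equal $x\ge e^a$. Then $\Psi=Ka$ with $K=1/\min_jJ_j$. Put
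$$Y_a=\big((\tau_a-\nu-Ka)^+/a\big)^r,$$
which does not depend on $x$.

We have $\Delta=(\tau_a-\nu)^+$ unless the rule stops with $d\ne i$, an event of $P$-probability at most $2N/x$. So for each $a$ we can choose $x$ so large that
$$E_P\big[((\Delta-Ka)^+/a)^r\big]\ge\tfrac12\min(1,E_PY_a).$$
By (9) the left side tends to zero as $a\to\infty$. Hence $E_PY_a\to0$, which is (U). This completes the proof of Theorem 1. ∎

## 5. Two repairs

### The correct constant in regular models

**Proposition 2.** *Assume (H), (S) and $n^{-1}\log\pi_n\to-\mu$. Suppose that for each $j\ge1$ there are finite numbers $\kappa_j(\vartheta)\ge0$ with*
$$\max_{k\le n}\sup_{\vartheta\in\Theta_j}\big|\log L_{j,\vartheta}(0,k)+k\kappa_j(\vartheta)\big|=o(n)\qquad P_\infty\text{-a.s.}$$
*Put $\kappa_j=\inf_\vartheta\kappa_j(\vartheta)$. Then (O) holds with $J_j$, $j\ge1$, replaced by*
$$J_j^*=I+\min(\mu,\kappa_j).$$

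For finite $\Theta_j$, the displayed assumption is just the strong law for the log-likelihood ratios. When the $I_{ij}$ are the exact limits, the printed constant is $J_j=I+\kappa_j$. In these models the printed theorem is therefore true exactly when $\kappa_j\le\mu$ for all $j\ge1$. In the i.i.d. case with a geometric prior, this minimum goes back to [2].

*Proof.* Almost surely, uniformly in $k<n$ and $\vartheta$,
$$\log\big(\pi_kL_{j,\vartheta}(k,n)\big)=-\mu k-(n-k)\kappa_j(\vartheta)+o(n).$$
A sum of $n$ positive terms is within a factor $n$ of its largest term. Therefore
$$\tfrac1n\log\Lambda_{j,\vartheta}(n)\to-\min(\mu,\kappa_j(\vartheta)),\qquad\tfrac1n\log D_j(n)\to-\min(\mu,\kappa_j).$$
The first limit and (C1) give (5) for $J_j^*$. The second gives (R) for $J_j^*$. Steps 2 and 3 use the numbers $J_j$ only through (5) and (R). ∎

### A rule that needs no further hypothesis

Let $\hat\delta$ be the rule $\delta_A$ with each $D_j$ replaced by $\min(D_j,1)$, and with thresholds $A_{i0}=N/\alpha_i$ and $A_{ij}=4N/\beta_{ji}$.

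**Proposition 3.** *Assume only (H). For small error levels, $\hat\delta$ belongs to the class considered, and for all $Q$ and $0<m\le r$,*
$$\mathcal R_Q^m(\hat\delta)\le(1+o(1))\max\Big\{\frac{b_0}{I+\mu},\ \max_{j\ge1}\frac{b_j}I\Big\}^m.\tag{10}$$
*Moreover $\inf_\delta\mathcal R_Q^m(\delta)\sim\mathcal R_Q^m(\hat\delta)\sim\Psi^m$ in each of the following cases:*

- *(R) holds;*
- *$J_j=I$ for all $j\ge1$;*
- *$b_0/(I+\mu)\ge\max_{j\ge1}b_j/I$.*

*Proof.* Step 1 still gives $\mathrm{PFA}_i\le\alpha_i/N$. To bound $s\,\mathrm{PMI}_{ji}$, split $\{d=i\}$ according to whether $D_j(T)\le1$. The part where $D_j(T)\le1$ contributes at most $1/A_{ij}$, as in Step 1.

On the other part, $\sigma=\inf\{n\ge1:\Lambda_i(n)\ge A_{ij}\}$ is finite. This time depends only on stream $i$, so
$$P_{k,j,\vartheta}(\sigma<\infty)=P_\infty(\sigma<\infty)\le1/A_{ij},$$
by (3) applied to the rule $(\sigma,i)$. Once $s\ge1/2$, we get $\mathrm{PMI}_{ji}\le4/A_{ij}=\beta_{ji}/N$. This proves membership in either class.

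Steps 3 and 4 apply verbatim to the capped denominators. These satisfy (S) with $\gamma=0$. They also satisfy (R) with $I$ in place of each $J_j$, $j\ge1$, which proves (10). They satisfy (R) itself whenever the original denominators do. In each listed case the resulting upper bound matches Step 2. ∎

## 6. Examples

In Examples 1–3 we take $N=2$ and $i=1$. The numbers $I$ and $I_{ij}$ are the exact almost sure limits, so (C1) follows from the strong law. All of (H) holds for both streams, all parameters and every $r$.

### Example 1: the printed formula is false

Let each stream have independent observations, distributed as $\mathcal N(0,1)$ before a change and $\mathcal N(2,1)$ after it. Let $\pi_k=(1-e^{-1})e^{-k}$. Then
$$I=2,\qquad J_2=I_{12}=4,\qquad\mu=1,$$
and (C2) follows from the Gaussian tail bound.

Take all $\alpha_\ell=e^{-u}$ and $\beta_{12}=\beta_{21}=e^{-12u}$. The printed theorem predicts the mean delay
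$$\Psi=\max(u/3,\ 12u/4)=3u .$$
But keeping only the last term of $\Lambda_2$ gives, almost surely,
$$\Lambda_2(n)\ge\pi_{n-1}e^{2X_n(2)-2}=e^{-n+o(n)}.$$
So (5) holds for $j=2$ and every $c>3$. By Step 2, **every rule in the class has mean delay at least $(4-o(1))u$.** By Proposition 2, the true asymptotic value is $4u$.

The printed constant overlooks the alternative that stream 2 has only just changed, which has prior weight of order $e^{-\mu n}$. In this example (U) holds and (R) fails. The rule $\delta_A$ stops almost surely, so the contradiction does not depend on any convention about $T=\infty$.

### Example 2: the printed rule may never stop

Keep the prior and the pre-change law of Example 1. Allow any other nondegenerate normal law after the change, with unknown mean and variance. Let $W_j$ have a positive density.

To check (C2), take the infimum of the one-observation log-likelihood ratio over a small ball about $\theta$. Its absolute value is at most $C(1+X^2)$, and its mean tends to $I$ as the ball shrinks. Chernoff's bound makes $p_n$ exponentially small. Letting $\vartheta$ approach the pre-change law shows that $J_2=I>0$.

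Now set the mean equal to $X_n(j)$ and let the variance tend to zero. This gives $\sup_\vartheta L_{j,\vartheta}(n-1,n)=\infty$. So $D_1(n)=D_2(n)=\infty$ for all $n\ge1$, and $\delta_A$ never stops, whatever the error levels. The rule $\hat\delta$ is asymptotically optimal here, by Proposition 3.

### Example 3: (R) does not imply (U)

Start from Example 1 with $\pi_k\propto e^{-2k}$. Then $\mu=\kappa_2=2$, and (R) holds by the proof of Proposition 2. Write $\tilde L_j$ for the likelihood ratios of this model.

Let $\rho$ be a positive distribution on $\mathbb N$ with infinite entropy. Take $\Theta_j=\mathbb N$ and $W_j=\rho$. Attach an independent label $V_j$ to the first observation of stream $j$. Its pre-change law is $\rho$. Its post-change law is the equal mixture of $\rho$ and the point mass at $\vartheta$.

The only effect on the likelihood ratios is to multiply $\tilde L_j(0,n)$ by $\frac12(1+\mathbf 1\{V_j=\vartheta\}/\rho_\vartheta)$. For fixed $\vartheta$ this factor is bounded above and away from zero, so (H) persists. Its $W_j$-average is $1$, so $\Lambda_j$ is unchanged. With $F=\frac12(1+1/\rho_{V_2})$,
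$$\pi_0F\tilde L_2(0,n)\le D_2(n)\le F\Lambda_2(n).$$
The upper bound shows that (R) persists.

Under $P_0$ we have $\Lambda_1(n)/\tilde L_2(0,n)=e^{4n+o(n)}$ almost surely. So for some constant $C$, the event
$$\{\Lambda_1(n)\le Ce^{5n}\pi_0\tilde L_2(0,n)\text{ for all }n\}$$
has positive probability. It is independent of $F$, and on it $\tau_a\ge\frac15\log(F/C)$ for every $a>0$. Since $E_{P_0}\log F=\infty$, we get $E_{P_0}\tau_a=\infty$. Thus (U) fails, and so does (O).

### Example 4: the worked example of [1]

Section VIII of [1] considers signals with unknown amplitudes in $(0,\infty)$, observed in Gaussian autoregressive noise. There $J_j=I$ for $j\ge1$. Under $P_\infty$,
$$\log L_{j,\vartheta}(k,n)=\vartheta vZ-\vartheta^2v^2/2,$$
where $v\ge0$ is deterministic and $Z$ is standard normal, both depending on $j,k,n$.

Thus $Y_k=\sup_\vartheta L_{j,\vartheta}(k,n)\le e^{(Z^+)^2/2}$, and $P_\infty(Y_k>y)\le1/y$ for $y\ge1$. For $x\ge1$, uniformly in $n$,
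$$xP_\infty\{D_j(n)>x\}\le\sum_{k<n}\pi_kE_\infty\min(Y_k,x/\pi_k)\le1+\log x+\sum_k\pi_k|\log\pi_k| .$$
This bound gives both (R) and (S). So in that example (H) does imply (O), for the original rule and every prior satisfying (CP).

## References

1. A. G. Tartakovsky, An asymptotic theory of joint sequential changepoint detection and identification for general stochastic models, *IEEE Trans. Inform. Theory* 67 (2021). arXiv:2102.01306.
2. S. Dayanik, W. B. Powell and K. Yamazaki, Asymptotically optimal Bayesian sequential change detection and identification rules, *Ann. Oper. Res.* 208 (2013), 337–370.
3. S. Dayanik and K. Yamazaki, Asymptotic theory of sequential detection and identification in the hidden Markov models. arXiv:1312.3352.
4. A. G. Tartakovsky, Asymptotic optimality of mixture rules for detecting changes in general stochastic models, *IEEE Trans. Inform. Theory* 65 (2019). arXiv:1807.08980.
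5. S. Pergamenchtchikov, A. G. Tartakovsky and V. Spivak, Minimax and pointwise sequential changepoint detection and identification for general stochastic models, *J. Multivariate Anal.* 190 (2022). arXiv:2108.05086.
6. T. L. Lai, Information bounds and quick detection of parameter changes in stochastic systems, *IEEE Trans. Inform. Theory* 44 (1998), 2917–2929.
7. A. G. Tartakovsky and V. V. Veeravalli, General asymptotic Bayesian theory of quickest change detection, *Theory Probab. Appl.* 49 (2005), 458–497.
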